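\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ddiv}{div}
\DeclareMathOperator{\rk}{rk}

\title{Abundance for varieties with many differential forms:\\ a proof by differentiation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorems of Lazi\'c and Peternell on nonvanishing and on good models for terminal varieties with many pluricanonically twisted differential forms. Their arguments with relative minimal models, the canonical bundle formula and the Nakayama--Zariski decomposition are replaced by one elementary lemma, proved by differentiating rational functions. The lemma serves both when good models are assumed in lower dimensions and in the unconditional case of numerical dimension $1$.
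\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this paper we give a simpler proof of the two main results of Lazi\'c and Peternell in \cite{LP18}, at full strength. The results concern the prediction that a klt pair $(X,\Delta)$ with $K_X+\Delta$ pseudoeffective has a good model. One part of this prediction, \emph{nonvanishing}, asks for a section of a multiple of $K_X+\Delta$. The other part, \emph{semiampleness}, asks for a good model once a section is known. Lazi\'c and Peternell obtained both from twisted differential forms.

We first review the existing proofs. In \cite{LP18}, determinants of forms and a theorem of Campana and P\u{a}un \cite{CP19} produce relations $mK_X\sim_\Q N_m+F$ with $N_m$ effective and $F$ pseudoeffective. Most of the work goes into getting pluricanonical sections out of these relations. For nef $K_X$ this is done by running a specially chosen Minimal Model Program. For pseudoeffective $K_X$ it takes an Iitaka fibration, a good model over its base, and Ambro's canonical bundle formula \cite{Amb05}. Numerical dimension $1$ has a separate argument, which uses the Nakayama--Zariski decomposition and the theorem of Campana, Koziarz and P\u{a}un \cite{CKP12}.

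Shorter versions of the conditional step exist, but they too rest on minimal model theory in dimension $n=\dim X$. The version in \cite[Theorem 1.1]{Laz24} uses relative good models. The version in \cite[Lemma 3.2]{HJL26} passes to a pencil, as we do, and then uses the theorem of Gongyo and Lehmann on reduction maps. Finally, the recent preprint \cite{Ope26} gives a proof of the existence of good models in general; see also \cite{CP26,HJL26}. That statement contains Theorems \ref{thm:A} and \ref{thm:B} below. Its proofs are much longer, and involve extension theorems, subadjunction, effective birationality and jet estimates. We use nothing from these works.

\subsection*{Nonvanishing}

The first result is \cite[Theorem A]{LP18}. Here $\Omega_X^{[q]}$ is the sheaf of reflexive $q$-forms and $\nu$ is the numerical dimension.

\begin{thmA}\label{thm:A}
Let $X$ be an $n$-dimensional projective terminal variety whose canonical class is pseudoeffective. Suppose that one of the following holds:
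\begin{enumerate}
\item[\rm (i)] good models exist for klt pairs of dimension at most $n-1$;
\item[\rm (ii)] $K_X$ is nef and $\nu(X,K_X)=1$.
\end{enumerate}
If for some $q\geq1$ there are infinitely many integers $m$ with $mK_X$ Cartier and
$$H^0\big(X,\Omega_X^{[q]}\otimes\OO_X(mK_X)\big)\neq0,$$
then $\kappa(X,K_X)\geq0$.
\end{thmA}

In case (i), the theorem of Campana and P\u{a}un is our only input beyond textbook material. In particular, no Minimal Model Program is run in dimension $n$. In case (ii) we also use Kawamata's theorem that a numerically trivial canonical class is torsion. Both theorems are inputs of \cite{LP18} as well.

\subsection*{Semiampleness}

The second result is \cite[Theorem C]{LP18}.

\begin{thmA}\label{thm:B}
Let $(X,\Delta)$ be an $n$-dimensional projective terminal pair. Suppose that one of the following holds:
\begin{enumerate}
\item[\rm (i)] good models exist for klt pairs of dimension at most $n-1$, and $\kappa(X,K_X)\geq0$;
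\item[\rm (ii)] $\Delta=0$, $K_X$ is nef and $\nu(X,K_X)=1$.
\end{enumerate}
If there are a resolution $\pi\colon Y\to X$ and integers $q\geq1$ and $m$, with $m\pi^*(K_X+\Delta)$ integral, such that
$$h^0\big(Y,\Omega_Y^q(\log\lceil\pi_*^{-1}\Delta\rceil)\otimes\OO_Y(m\pi^*(K_X+\Delta))\big)>\binom nq,$$
then $(X,\Delta)$ has a good model.
\end{thmA}

From the same inputs we prove that $\kappa(X,K_X+\Delta)=\nu(X,K_X+\Delta)\geq1$. Minimal model theory in dimension $n$ enters only in the last line, through the known fact that this equality yields a good model. We also obtain the versions of both theorems for tensor powers of the cotangent bundle.

\subsection*{Sketch of the proof}

Take $X$ smooth and $\Delta=0$. The twisted forms give either a pluricanonical section at once, or two sections of one bundle $(\Omega_X^1)^{\otimes p}\otimes\OO_X(mK_X)$ whose ratio is a nonconstant rational function. After blowing up, this function defines a fibration over a curve. If $G$ is a very general fibre, then $tK_X-G$ is pseudoeffective for some $t>0$ by \cite{CP19}, and either of (i) and (ii) makes $K_G$ abundant. It remains to prove the following statement, in which canonical divisors play no role. Abundance here is a bound on the growth of sections, see Definition \ref{dfn:abundant}.

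\begin{thmA}\label{thm:C}
Let $f\colon Y\to C$ be a fibration from a projective manifold to a smooth curve, let $D$ be a $\Q$-divisor on $Y$, and let $G$ be a very general fibre. If $D|_G$ is abundant and $tD-G$ is pseudoeffective for some $t>0$, then $D$ is abundant and
$$\kappa(Y,D)=\kappa(G,D|_G)+1.$$
\end{thmA}

Pseudoeffectivity provides sections of $m(tD-G)+A$ for a fixed divisor $A$, and the problem is to remove $A$. We regard these sections as rational functions. Abundance on $G$ forces them to span a finite-dimensional space over the field $\F$ generated by sections of multiples of $D+bG$, where $b\gg0$. If we divide by one of them and differentiate over $\F$, the dimension drops, while $A$ changes by a divisor independent of $m$. So we may assume that the functions are algebraic over $\F$, and then their unwanted poles are easy to clear.

Our use of determinants and of \cite{CP19} comes from \cite[Proposition 2.9, Lemma 4.1 and Proposition 4.2]{LP18}, which builds on \cite{Wil94,DPS01}. The limit argument in Lemma \ref{lem:forms} is that of \cite[Lemma 3.1]{Laz24}. Statements like Theorem \ref{thm:C} are usually derived from the structure theory of abundant divisors \cite[Chapter V]{Nak04}, \cite{Leh14}; for $D=K_Y$ compare also \cite{Sch22,Kim24}. What we believe to be new is its proof. Dividing and differentiating is the classical induction behind the Wronskian criterion, and sections are differentiated for other purposes in \cite{EKL95,CP26}.

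\subsection*{Outline of the paper}

Section \ref{sec:prelim} fixes notation and states the results we quote. Theorem \ref{thm:C} is proved in Section \ref{sec:twist}. Case (i) of Theorems \ref{thm:A} and \ref{thm:B} is deduced in Sections \ref{sec:nonvanishing} and \ref{sec:semiample}, and case (ii) of both in Section \ref{sec:nu1}.

\section{Preliminaries}\label{sec:prelim}

The ground field is $\C$. Divisors are integral unless they are called $\Q$-divisors. For a divisor $D$ on a normal variety $X$, we view $H^0(X,D)$ as the space of $\varphi\in\C(X)$ with $\varphi=0$ or $\ddiv\varphi+D\geq0$. A $\Q$-divisor is \emph{$\Q$-effective} if it is $\Q$-linearly equivalent to an effective one. A \emph{fibration} is a surjective morphism with connected fibres.

\subsection{Numerical dimension}

The numerical dimension $\nu(Y,D)$ of a pseudoeffective divisor $D$ on a projective manifold $Y$ is the largest integer $k$ such that $\liminf_{m\to\infty}h^0(Y,mD+A)/m^k>0$ for some divisor $A$. For a $\Q$-Cartier $\Q$-divisor on a normal projective variety, one pulls back a multiple to a resolution. We always have $\kappa\leq\nu$. If $D$ is nef, then $\nu$ is the largest $k$ with $D^k\not\equiv0$. See \cite[Chapter V]{Nak04}.

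The next fact is a standard consequence of Kawamata--Viehweg vanishing; see \cite[11.2.14]{Laz04} or \cite[Corollary V.1.4]{Nak04}.

\begin{lem}\label{lem:psef}
If $M$ is a pseudoeffective divisor on a projective manifold $Y$, then there is a divisor $A$ such that $H^0(Y,mM+A)\neq0$ for all $m\geq1$.
\end{lem}

We use abundance in the following form.

\begin{dfn}\label{dfn:abundant}
A divisor $D$ on a projective manifold $Y$ is \emph{abundant} if $\kappa=\kappa(Y,D)\geq0$ and, for every divisor $A$,
$$h^0(Y,mD+A)=O(m^\kappa)\quad\text{as }m\to\infty.$$
\end{dfn}

Since $A$ is arbitrary, the condition does not change when $D$ is replaced by a positive multiple. It therefore makes sense for $\Q$-divisors. It clearly implies $\kappa(Y,D)=\nu(Y,D)$.

\subsection{Good models}

We follow \cite{KM98} for pairs and their singularities. Boundaries are effective $\Q$-divisors, and terminal pairs are in particular klt. If $(X,\Delta)$ is terminal, $\pi\colon Y\to X$ is a resolution and $\Delta_Y=\pi_*^{-1}\Delta$, then
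\begin{equation}\label{eq:terminal}
K_Y+\Delta_Y=\pi^*(K_X+\Delta)+E_\pi\quad\text{with $E_\pi\geq0$ exceptional.}
\end{equation}
A \emph{good model} is a minimal model on which the log canonical divisor is semiample. The phrase ``good models exist'' refers to projective pairs with pseudoeffective log canonical divisor.

\begin{lem}\label{lem:good}
If a log smooth projective klt pair $(Y,\Gamma)$ has a good model, then $K_Y+\Gamma$ is abundant.
\end{lem}

\begin{proof}
Let $D$ be a sufficiently divisible multiple of $K_Y+\Gamma$, let $Y'$ be the good model, and let $p\colon W\to Y$ and $q\colon W\to Y'$ be a common resolution. There are a morphism $g\colon Y'\to Z$ with $\dim Z=\kappa(Y,D)$ and an ample Cartier divisor $H$ on $Z$ such that $q_*p^*D\sim g^*H$. Pushing sections forward gives
$$h^0(Y,mD+A)\leq h^0\big(Z,g_*\OO_{Y'}(q_*p^*A)\otimes\OO_Z(mH)\big)=O(m^{\dim Z})$$
for every divisor $A$.
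\end{proof}

The converse is \cite[Theorem 4.3]{GL13}, applied to a small $\Q$-factorialisation. It is needed only for Theorem \ref{thm:B}.

\begin{thm}\label{thm:GL}
A projective klt pair $(X,\Delta)$ with $\kappa(X,K_X+\Delta)=\nu(X,K_X+\Delta)\geq0$ has a good model.
\end{thm}

The following theorem \cite[Theorem 8.2]{Kaw85} is needed only in Section \ref{sec:nu1}.

\begin{thm}\label{thm:Kaw}
If $X$ is a projective terminal variety with $K_X\equiv0$, then $K_X\sim_\Q0$.
\end{thm}

\subsection{Twisted forms}\label{subsec:forms}

We quote \cite[Theorem 1.3]{CP19}, combined with the duality of \cite[Theorem 0.2]{BDPP13}.

\begin{thm}\label{thm:CP}
Let $B$ be a reduced simple normal crossing divisor on a projective manifold $Y$, with $K_Y+B$ pseudoeffective. Then for $p\geq1$, every torsion-free quotient of $\Omega_Y^1(\log B)^{\otimes p}$ has pseudoeffective determinant.
\end{thm}

The determinant of $\Omega_Y^1(\log B)^{\otimes p}$ is $\ell(K_Y+B)$ for some integer $\ell>0$. If $\OO_Y(M)$ is a subsheaf of this bundle, we may apply the theorem to the quotient by its saturation. Thus
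\begin{equation}\label{eq:CP}
\OO_Y(M)\subseteq\Omega_Y^1(\log B)^{\otimes p}\quad\Longrightarrow\quad\ell(K_Y+B)-M\text{ is pseudoeffective.}
\end{equation}
Recall also that a projective variety is not uniruled precisely when its resolutions have pseudoeffective canonical class \cite[Corollary 0.3]{BDPP13}.

Now let $(X,\Delta)$ be a projective terminal pair, and fix a canonical divisor $K_X$. Let $X^\circ$ be the open set on which $(X,\lceil\Delta\rceil)$ is log smooth. Its complement has codimension at least $2$. For $p\geq1$ and $m\in\Z$ with $m\Delta$ integral, put
$$V_{p,m}=H^0\big(X^\circ,\Omega^1_{X^\circ}(\log\lceil\Delta\rceil)^{\otimes p}\otimes\OO_{X^\circ}(m(K_X+\Delta))\big).$$
For fixed $p$, all $V_{p,m}$ lie in the finite-dimensional $\C(X)$-vector space $V_p=(\Omega^1_{\C(X)/\C})^{\otimes p}$. Tensor product maps $V_{p,m}\times V_{p',m'}$ to $V_{p+p',m+m'}$. Wedge products are taken in $\bigwedge^rV_p$, which we embed in $V_{rp}$ by antisymmetrisation. So if $s_i\in V_{p,m_i}$, then
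$$s_1\wedge\dots\wedge s_r\in V_{rp,\,m_1+\dots+m_r},$$
and this element is nonzero exactly when the $s_i$ are linearly independent over $\C(X)$.

\begin{dfn}
A \emph{pencil of forms} on $(X,\Delta)$ consists of two nonzero elements $s$ and $\varphi s$ of the same space $V_{p,m}$, where $\varphi\in\C(X)$ is not constant.
\end{dfn}

\section{Removing the twist}\label{sec:twist}

In this section we prove Theorem \ref{thm:C}. The main point is that the twist $A$ in Lemma \ref{lem:psef} can be moved onto any effective abundant divisor whose support contains that of $M$.

\begin{lem}\label{lem:key}
Let $\Sigma$ be an effective abundant divisor on a projective manifold $Y$, and let $M$ be a pseudoeffective divisor with $\Supp M\subseteq\Supp\Sigma$. Then there is an integer $a>0$ such that $H^0(Y,mM+a\Sigma)\neq0$ for infinitely many $m>0$.
\end{lem}

\begin{proof}
Let $R=\bigcup_{m\geq0}H^0(Y,m\Sigma)$ be the ring of regular functions on $Y\setminus\Supp\Sigma$, and let $\F\subseteq\C(Y)$ be its field of fractions.

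\medskip

\emph{Step 1. For every divisor $A$, the set $\bigcup_{m>0}H^0(Y,mM+A)$ spans a finite-dimensional $\F$-vector space.}

Let $e_1,\dots,e_r$ be elements of this set which are linearly independent over $\F$. Since $\Supp M\subseteq\Supp\Sigma$, they lie in $H^0(Y,m_0\Sigma+A)$ for some $m_0$. The injection $(u_i)\mapsto\sum u_ie_i$ shows that
$$r\cdot h^0(Y,m\Sigma)\leq h^0\big(Y,(m+m_0)\Sigma+A\big)\quad\text{for all }m\geq0.$$
With $\kappa=\kappa(Y,\Sigma)$, this gives
$$r\cdot\limsup_{m\to\infty}\frac{h^0(Y,m\Sigma)}{m^\kappa}\leq\limsup_{m\to\infty}\frac{h^0(Y,m\Sigma+A)}{m^\kappa}.$$
The upper limit on the left is positive, and the one on the right is finite because $\Sigma$ is abundant. Neither depends on the $e_i$, so $r$ is bounded.

\medskip

\emph{Step 2. There are a divisor $A$ and, for infinitely many $m>0$, nonzero functions $\varphi_m\in H^0(Y,mM+A)$ which are algebraic over $\F$.}

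By a \emph{family} we mean a divisor $A$ together with nonzero functions $\varphi_m\in H^0(Y,mM+A)$, indexed by an infinite set of positive integers. Families exist by Lemma \ref{lem:psef}. Among all families, choose one for which the $\F$-span $V$ of the $\varphi_m$ has the smallest dimension; it is finite by Step 1. Dividing all $\varphi_m$ by one of them changes $A$ by a principal divisor, so we may assume that $1\in V$.

Let $\partial$ be a derivation of $\C(Y)$ over $\F$. It is a rational vector field on $Y$; let $Z$ be its divisor of poles. Let $\Gamma$ be the reduced divisor with support $\Supp\Sigma\cup\Supp A$. A vector field which is regular along a prime divisor preserves the functions regular along it, and lowers the order of any rational function along it by at most $1$. Hence
$$\partial\varphi_m\in H^0(Y,mM+A+\Gamma+Z),$$
and the divisor $A+\Gamma+Z$ does not depend on $m$. As $\partial$ is $\F$-linear and $\partial1=0$, we have $\dim_\F\partial V<\dim_\F V$. By minimality, the nonzero functions $\partial\varphi_m$ cannot form a family. So $\partial\varphi_m=0$ for all but finitely many $m$.

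The derivations of $\C(Y)$ over $\F$ form a finite-dimensional $\C(Y)$-vector space. Let $\partial$ run through a basis, and discard finitely many $m$. Then every $\varphi_m$ is killed by all derivations over $\F$. In characteristic zero this means that $\varphi_m$ is algebraic over $\F$.

\medskip

\emph{Step 3. We clear the poles outside $\Sigma$.}

Outside $\Sigma$, the functions $\varphi_m$ can have poles only along the finitely many components $P$ of $A$ with $P\not\subseteq\Supp\Sigma$. For such $P$ we have $R\subseteq\OO_{Y,P}$. If no nonzero element of $R$ vanishes along $P$, then $\F\subseteq\OO_{Y,P}$. In that case each $\varphi_m$ is integral over $\OO_{Y,P}$, and so has no pole along $P$. For each of the remaining $P$, choose a nonzero element of $R$ vanishing along $P$. Let $\rho\in R$ be a sufficiently high power of the product of these elements. The pole orders outside $\Sigma$ are bounded by $A$, so no $\rho\varphi_m$ has a pole outside $\Sigma$.

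Finally, choose $a>0$ such that $\ddiv\rho+a\Sigma\geq A$ along the components of $\Sigma$. Since $M$ is supported on $\Sigma$, we get $\rho\varphi_m\in H^0(Y,mM+a\Sigma)$ for every index $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Write $G=f^*x$ and $k=\kappa(G,D|_G)\geq0$. As $G$ is very general, it is smooth, and $h^0(G,mD|_G)=\rk f_*\OO_Y(mD)$ whenever $mD$ is integral. The divisor $D$ is pseudoeffective. After replacing it by a multiple, we may assume that $D$ is integral, that $D-G$ is pseudoeffective and that $f_*\OO_Y(D)\neq0$. Since $x$ is ample on $C$, there are an integer $b>0$ and a divisor
$$\Sigma\sim D+bG\quad\text{with}\quad\Sigma\geq G.$$

\emph{Step 1. The divisor $\Sigma$ is abundant and $\kappa(Y,\Sigma)=k+1$.}

Let $A$ be a divisor. For a large integer $\lambda$ and all $m\geq1$, the divisor $m\Sigma+A-\lambda mG$ has negative degree with respect to a fixed polarisation, and hence has no sections. We subtract $G$ from $m\Sigma+A$ one copy at a time, using the restriction sequence and $\OO_G(G)\simeq\OO_G$. This gives
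$$h^0(Y,m\Sigma+A)\leq\lambda m\cdot h^0\big(G,(mD+A)|_G\big)=O(m^{k+1}).$$

It remains to check that $\kappa(Y,\Sigma)\geq k+1$. This Iitaka dimension is the transcendence degree over $\C$ of the fraction field $\F$ of $\OO(Y\setminus\Supp\Sigma)$. Since $\Sigma\geq G$, the field $\F$ contains $\OO(C\setminus\{x\})$, and hence $\C(C)$. It also contains every section of a multiple of $\Sigma$ on the generic fibre of $f$, because vertical poles outside $G$ can be cleared by a nonzero element of $\OO(C\setminus\{x\})$. These sections generate a field of transcendence degree $k$ over $\C(C)$, which proves the inequality.

\medskip

\emph{Step 2. We compare $D$ with $\Sigma$.}

Apply Lemma \ref{lem:key} to $M=\Sigma-(b+1)G\sim D-G$. For some $a>0$ and arbitrarily large $m$, the divisor
$$mM+a\Sigma\sim(m+a)D-(m-ab)G$$
has a nonzero section. So $D-\varepsilon G$ is $\Q$-effective for some rational $\varepsilon>0$. Therefore both
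$$\Sigma-D\sim bG\qquad\text{and}\qquad\Big(1+\frac b\varepsilon\Big)D-\Sigma\sim_\Q\frac b\varepsilon(D-\varepsilon G)$$
are $\Q$-effective, and $\kappa(Y,D)=\kappa(Y,\Sigma)=k+1$. Since $h^0(Y,mD+A)\leq h^0(Y,m\Sigma+A)$, the divisor $D$ is abundant.
\end{proof}

\section{Nonvanishing}\label{sec:nonvanishing}

We now prove Theorem \ref{thm:A}(i), in the notation of \S\ref{subsec:forms}. The first step is to find a pencil of forms.

\begin{lem}\label{lem:forms}
Let $X$ be a projective terminal variety with $K_X$ pseudoeffective, and take $\Delta=0$. Suppose that for some $p$ we have $V_{p,m}\neq0$ for infinitely many $m\in\Z$. Then $\kappa(X,K_X)\geq0$, or $X$ carries a pencil of forms.
\end{lem}

\begin{proof}
Choose $0\neq s_m\in V_{p,m}$ for infinitely many $m$. Among the $\C(X)$-subspaces of $V_p$ which contain $s_m$ for infinitely many $m$, let $W$ have the smallest dimension $r$. By minimality, $W$ is spanned by the $s_m$ it contains. Fix $r-1$ independent ones, $s_{m_1},\dots,s_{m_{r-1}}$. Their span contains $s_m$ for only finitely many $m$, again by minimality. So $s_{m_1}\wedge\dots\wedge s_{m_{r-1}}\wedge s_m$ is a nonzero element of the line $\bigwedge^rW$ for infinitely many $m$. After shifting the index, we have an infinite set $T\subseteq\Z$ and nonzero forms
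$$\omega_m\in V_{rp,m}\qquad(m\in T),$$
any two of which are proportional over $\C(X)$.

Let $N_m\geq0$ be the closure in $X$ of the divisorial part of the zero scheme of $\omega_m$. Then
$$N_j-N_i\sim(j-i)K_X\quad\text{for }i,j\in T.$$
For $i<j<k$ in $T$, the forms
$$\omega_j^{\otimes(k-i)}\qquad\text{and}\qquad\omega_i^{\otimes(k-j)}\otimes\omega_k^{\otimes(j-i)}$$
are proportional over $\C(X)$, and both lie in $V_{rp(k-i),\,j(k-i)}$. If there is no pencil of forms, their ratio is constant, and so
$$N_j=\frac{k-j}{k-i}N_i+\frac{j-i}{k-i}N_k.$$
If $T$ is unbounded above, drop the last term and let $k\to\infty$. We get $N_j\geq N_i$, so $K_X$ is $\Q$-effective. If $T$ is unbounded below, drop the first term and let $i\to-\infty$. We get $N_j\geq N_k$, so $-K_X$ is $\Q$-effective. As $K_X$ is pseudoeffective, this forces $K_X\sim_\Q0$.
\end{proof}

A pencil of forms leads to the setting of Theorem \ref{thm:C}.

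\begin{pro}\label{pro:pencil}
Let $(X,\Delta)$ be a projective terminal pair which carries a pencil of forms, with $X$ not uniruled. Then there are a log resolution $\pi\colon Y\to X$, a fibration $f\colon Y\to C$ to a smooth curve and an integer $t>0$ such that $t\pi^*(K_X+\Delta)-G$ is pseudoeffective for a general fibre $G$ of $f$.
\end{pro}

\begin{proof}
Let $s,\varphi s\in V_{p,m}$ be the pencil. Choose a log resolution $\pi$ on which $\varphi$ defines a morphism $Y\to\mathbb P^1$, and let $f\colon Y\to C$ come from its Stein factorisation. The divisor of poles $N$ of $\varphi$ on $Y$ is numerically a positive integer multiple of $G$. Put
$$L=\pi^*(K_X+\Delta),\qquad D=K_Y+\Delta_Y,\qquad B=\lceil\Delta_Y\rceil.$$
The divisor $K_Y$ is pseudoeffective, hence so are $D$ and $K_Y+B$.

As rational sections of $\Omega_Y^1(\log B)^{\otimes p}\otimes\OO_Y(mD)$, the forms $s$ and $\varphi s$ have poles only along exceptional divisors. So both become regular after twisting by some exceptional divisor $E_1\geq0$. Then $s$ vanishes along $N$, and gives an inclusion
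$$\OO_Y(N-mD-E_1)\subseteq\Omega_Y^1(\log B)^{\otimes p}.$$
By \eqref{eq:CP}, the divisor $\ell(K_Y+B)+mD+E_1-G$ is pseudoeffective. Choose an integer $c\geq1$ with $c\Delta_Y\geq B$. Then
$$cD-(K_Y+B)=(c-1)K_Y+(c\Delta_Y-B)$$
is pseudoeffective. Set $t=\ell c+|m|$ and $E=tE_\pi+E_1$. By \eqref{eq:terminal}, we conclude that $tL+E-G=tD+E_1-G$ is pseudoeffective.

It remains to remove the effective exceptional $\Q$-divisor $E$. Let $H$ be ample on $X$ and let $\delta>0$ be rational. Then $tL+\delta\pi^*H+E-G$ is big, so it is $\Q$-linearly equivalent to some $F\geq0$. The $\Q$-divisor $F+G-E$ is $\Q$-linearly equivalent to a pullback from $X$, hence
$$F+G-E=\pi^*\pi_*(F+G)\geq0.$$
The prime divisor $G$ is not exceptional, so $F\geq E$. Thus $tL+\delta\pi^*H-G$ is $\Q$-effective, and we let $\delta\to0$.
\end{proof}

\begin{cor}\label{cor:pencil}
Suppose that good models exist for klt pairs of dimension $n-1$. Let $(X,\Delta)$ be an $n$-dimensional projective terminal pair which carries a pencil of forms, with $X$ not uniruled. Then
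$$\kappa(X,K_X+\Delta)=\nu(X,K_X+\Delta)\geq1.$$
\end{cor}

\begin{proof}
Take $\pi$, $f$ and $t$ from Proposition \ref{pro:pencil}, let $G$ be a very general fibre, and put $D=K_Y+\Delta_Y$. By \eqref{eq:terminal}, the divisor $tD-G$ is pseudoeffective. The pair $(G,\Delta_Y|_G)$ is log smooth and klt. Its log canonical divisor $D|_G$ is pseudoeffective, because $D$ is pseudoeffective and $G$ is very general. So this pair has a good model, and $D|_G$ is abundant by Lemma \ref{lem:good}. Theorem \ref{thm:C} gives $\kappa(Y,D)=\nu(Y,D)\geq1$. Finally, \eqref{eq:terminal} gives $\kappa(X,K_X+\Delta)=\kappa(Y,D)$ and $\nu(X,K_X+\Delta)\leq\nu(Y,D)$.
\end{proof}

Since $H^0\big(X,\Omega_X^{[q]}\otimes\OO_X(mK_X)\big)\subseteq V_{q,m}$ when $mK_X$ is Cartier, the next result contains Theorem \ref{thm:A}(i).

\begin{thm}\label{thm:nonvanishing}
Suppose that good models exist for klt pairs of dimension $n-1$. Let $X$ be an $n$-dimensional projective terminal variety with $K_X$ pseudoeffective. If for some $p$ we have $V_{p,m}\neq0$ for infinitely many $m\in\Z$, then $\kappa(X,K_X)\geq0$.
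\end{thm}

\begin{proof}
By \eqref{eq:terminal}, the variety $X$ is not uniruled. Now combine Lemma \ref{lem:forms} with Corollary \ref{cor:pencil}.
\end{proof}

\section{Semiampleness}\label{sec:semiample}

For Theorem \ref{thm:B}, a pencil of forms is easier to find.

\begin{lem}\label{lem:rank}
Let $(X,\Delta)$ be a projective terminal pair. Suppose that for some $p\geq1$, some subbundle $\mathcal E\subseteq\Omega^1_{X^\circ}(\log\lceil\Delta\rceil)^{\otimes p}$ and some $m$ with $m\Delta$ integral, we have
\begin{equation}\label{eq:rank}
h^0\big(X^\circ,\mathcal E\otimes\OO_{X^\circ}(m(K_X+\Delta))\big)>\rk\mathcal E.
\end{equation}
Then $(X,\Delta)$ carries a pencil of forms.
\end{lem}

\begin{proof}
Among these sections, take a maximal set $s_1,\dots,s_r$ which is linearly independent over $\C(X)$. As $r\leq\rk\mathcal E$, some section $s$ is not in their $\C$-span. Then $s=\sum\varphi_is_i$ with $\varphi_i\in\C(X)$, and we may assume that $\varphi_r$ is not constant. The forms
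$$s_1\wedge\dots\wedge s_r\qquad\text{and}\qquad s_1\wedge\dots\wedge s_{r-1}\wedge s=\varphi_r\cdot s_1\wedge\dots\wedge s_r$$
are a pencil in $V_{rp,rm}$.
\end{proof}

\begin{thm}\label{thm:semiample}
Suppose that good models exist for klt pairs of dimension $n-1$. Let $(X,\Delta)$ be an $n$-dimensional projective terminal pair with $X$ not uniruled. If \eqref{eq:rank} holds for some $\mathcal E$ and $m$, then $(X,\Delta)$ has a good model.
\end{thm}

\begin{proof}
Apply Lemma \ref{lem:rank}, Corollary \ref{cor:pencil} and Theorem \ref{thm:GL}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}(i)]
The map $\pi$ is an isomorphism over an open subset of $X^\circ$ whose complement has codimension at least $2$. The given sections restrict injectively to this subset and then extend to $X^\circ$. So \eqref{eq:rank} holds for $\mathcal E=\Omega^q_{X^\circ}(\log\lceil\Delta\rceil)$, which has rank $\binom nq$.

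To see that $X$ is not uniruled, write $K_X\sim_\Q\Theta\geq0$. Then $\Theta+\Delta$ is $\Q$-Cartier, and \eqref{eq:terminal} gives
$$K_Y\sim_\Q\big(\pi^*(\Theta+\Delta)-\Delta_Y\big)+E_\pi\geq0.$$
Hence Theorem \ref{thm:semiample} applies.
\end{proof}

\section{Numerical dimension 1}\label{sec:nu1}

Good models in dimension $n-1$ were used only in Corollary \ref{cor:pencil}, to obtain abundance on the fibre $G$. In numerical dimension $1$, the Hodge index theorem and Theorem \ref{thm:Kaw} do this instead.

\begin{pro}\label{pro:nu1}
Let $X$ be a projective terminal variety with $K_X$ nef and $\nu(X,K_X)=1$. If $X$ carries a pencil of forms, then $\kappa(X,K_X)=1$.
\end{pro}

\begin{proof}
The claim is clear for curves, so let $n=\dim X\geq2$. By \eqref{eq:terminal}, the variety $X$ is not uniruled. Take $\pi$, $f$ and $t$ from Proposition \ref{pro:pencil}, let $G$ be a very general fibre, put $L=\pi^*K_X$, and let $H$ be ample on $Y$. We have $L^2\cdot H^{n-2}=G^2\cdot H^{n-2}=0$. As $L$ is nef and $tL-G$ is pseudoeffective,
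$$0\leq(tL-G)\cdot L\cdot H^{n-2}=-G\cdot L\cdot H^{n-2}\leq0.$$
So the form $(\alpha,\beta)\mapsto\alpha\cdot\beta\cdot H^{n-2}$ on $N^1(Y)_\R$ vanishes on the span of $L$ and $G$. By the Hodge index theorem, this form is nondegenerate with exactly one positive eigenvalue, so it cannot vanish on a plane. Therefore the nonzero classes of $L$ and $G$ are proportional.

It follows that $f$ contracts every curve contracted by $\pi$, so $f$ factors through a morphism $X\to C$. The general fibre $\pi(G)$ of this morphism is terminal \cite[Lemma 5.17]{KM98}, and its canonical class $K_X|_{\pi(G)}$ is numerically trivial. By Theorem \ref{thm:Kaw} we get $L|_G\sim_\Q0$. Thus $L|_G$ is abundant of Iitaka dimension $0$, and Theorem \ref{thm:C} gives $\kappa(Y,L)=1$.
\end{proof}

\begin{thm}\label{thm:nu1}
Let $X$ be a projective terminal variety with $K_X$ nef and $\nu(X,K_X)=1$, and take $\Delta=0$.
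\begin{enumerate}
\item[\rm (a)] If for some $p$ we have $V_{p,m}\neq0$ for infinitely many $m\in\Z$, then $\kappa(X,K_X)\geq0$.
\item[\rm (b)] If \eqref{eq:rank} holds for some $\mathcal E$ and $m$, then $X$ has a good model.
\end{enumerate}
\end{thm}

\begin{proof}
Part (a) follows from Lemma \ref{lem:forms} and Proposition \ref{pro:nu1}. Part (b) follows from Lemma \ref{lem:rank}, Proposition \ref{pro:nu1} and Theorem \ref{thm:GL}.
\end{proof}

We saw in Sections \ref{sec:nonvanishing} and \ref{sec:semiample} that the hypotheses on forms in Theorems \ref{thm:A} and \ref{thm:B} imply those of (a) and (b) respectively. This proves Theorems \ref{thm:A}(ii) and \ref{thm:B}(ii).

\begin{thebibliography}{BDPP13}

\bibitem[Amb05]{Amb05} F.~Ambro, \emph{The moduli b-divisor of an lc-trivial fibration}, Compos. Math. \textbf{141} (2005), 385--403.

\bibitem[BDPP13]{BDPP13} S.~Boucksom, J.-P.~Demailly, M.~P\u{a}un and Th.~Peternell, \emph{The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension}, J. Algebraic Geom. \textbf{22} (2013), 201--248.

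\bibitem[CKP12]{CKP12} F.~Campana, V.~Koziarz and M.~P\u{a}un, \emph{Numerical character of the effectivity of adjoint line bundles}, Ann. Inst. Fourier \textbf{62} (2012), 107--119.

\bibitem[CP19]{CP19} F.~Campana and M.~P\u{a}un, \emph{Foliations with positive slopes and birational stability of orbifold cotangent bundles}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{129} (2019), 1--49; arXiv:1508.02456.

\bibitem[CP26]{CP26} J.~Cao and M.~P\u{a}un, \emph{Jet estimates and canonical non-vanishing -- a survey}, arXiv:2612.21064.

\bibitem[DPS01]{DPS01} J.-P.~Demailly, Th.~Peternell and M.~Schneider, \emph{Pseudo-effective line bundles on compact K\"ahler manifolds}, Internat. J. Math. \textbf{12} (2001), 689--741.

\bibitem[EKL95]{EKL95} L.~Ein, O.~K\"uchle and R.~Lazarsfeld, \emph{Local positivity of ample line bundles}, J. Differential Geom. \textbf{42} (1995), 193--219.

\bibitem[GL13]{GL13} Y.~Gongyo and B.~Lehmann, \emph{Reduction maps and minimal model theory}, Compos. Math. \textbf{149} (2013), 295--308.

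\bibitem[HJL26]{HJL26} Z.~Hu, Y.~Ji and K.~Liu, \emph{Log abundance via pluricanonical nonvanishing}, arXiv:2612.25116.

\bibitem[Kaw85]{Kaw85} Y.~Kawamata, \emph{Minimal models and the Kodaira dimension of algebraic fiber spaces}, J. Reine Angew. Math. \textbf{363} (1985), 1--46.

\bibitem[Kim24]{Kim24} H.~Kim, \emph{Canonical bundle formula and a conjecture on certain algebraic fiber spaces by Schnell}, arXiv:2412.19769.

\bibitem[KM98]{KM98} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Mathematics 134, Cambridge University Press, 1998.

\bibitem[Laz04]{Laz04} R.~Lazarsfeld, \emph{Positivity in algebraic geometry I, II}, Springer, 2004.

\bibitem[Laz24]{Laz24} V.~Lazi\'c, \emph{A few remarks on effectivity and good minimal models}, arXiv:2401.14190.

\bibitem[Leh14]{Leh14} B.~Lehmann, \emph{On Eckl's pseudo-effective reduction map}, Trans. Amer. Math. Soc. \textbf{366} (2014), 1525--1549.

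\bibitem[LP18]{LP18} V.~Lazi\'c and Th.~Peternell, \emph{Abundance for varieties with many differential forms}, \'Epijournal G\'eom. Alg\'ebrique \textbf{2} (2018), Article 1.

\bibitem[Nak04]{Nak04} N.~Nakayama, \emph{Zariski-decomposition and abundance}, MSJ Memoirs 14, Mathematical Society of Japan, 2004.

\bibitem[Ope26]{Ope26} OpenAI, \emph{Log abundance in characteristic zero}, preprint, 24 September 2026, \texttt{github.com/openai/math}.

\bibitem[Sch22]{Sch22} Ch.~Schnell, \emph{Singular metrics and a conjecture by Campana and Peternell}, arXiv:2202.01295.

\bibitem[Wil94]{Wil94} P.~M.~H.~Wilson, \emph{The existence of elliptic fibre space structures on Calabi--Yau threefolds}, Math. Ann. \textbf{300} (1994), 693--703.

\end{thebibliography}

\end{document}
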